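\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\par\medskip{\bf #1}\ }

\begin{document}
\title{\bf On nilpotent extensions over $\Q$ of degree $2^{n(n-1)/2}$ and the $n$-th multiple residue symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification: Primary 11A15, 11R32; Secondary 11Y40. Key words: R\'edei symbol, Milnor invariant, multiple residue symbol.}}

{\small {\bf Abstract}. For every $n$, we construct concretely the Galois extensions of $\Q$ with group $N_n(\F_2)$, ramified at given odd primes $p_1,\dots,p_{n-1}$, which continue those of R\'edei ($n=3$) and Amano ($n=4$). The construction consists of solving $\binom n3$ conics. It succeeds whenever the extension exists, with no assumption on class numbers, and it yields a residue symbol satisfying $[p_1,\dots,p_n]=(-1)^{\mu_2(12\cdots n)}$. We also classify these extensions, bound their generators with optimal exponents, treat Milnor invariants modulo any prime power, and show that the symbols of a fixed length can be computed in expected polynomial time.}

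\sect{Introduction}

The Legendre symbol records the splitting of a prime in a quadratic field. R\'edei ([R]) found the next symbol of this kind. From a point on the conic $x^2-p_1y^2=p_2z^2$ he built a dihedral field of degree $8$, and his symbol $[p_1,p_2,p_3]$ records the splitting of $p_3$ there. Morishita ([Mo1], [Mo2]) placed both symbols in an infinite sequence, the arithmetic Milnor invariants $\mu_2(12\cdots n)$. They govern the splitting of $p_n$ in an extension ramified at $p_1,\dots,p_{n-1}$ whose Galois group is the group $N_n(\F_2)$ of upper unitriangular $n\times n$ matrices. This extension is defined by a presentation of a pro-$2$ group, which gives no equations for it.

Amano ([A2, end of \S2]) posed the problem of constructing such an extension concretely, together with a symbol $[p_1,\dots,p_n]$, for every $n$. He solved it for $n=4$ when all $p_i\equiv1\pmod 4$, $p_1\equiv5\pmod 8$ and $\Q(\sqrt{p_1})$ has class number one. Since then, Min\'a\v c and T\^an have constructed $N_4(\F_l)$-extensions of general fields ([MT1]) and counted $N_4(\F_2)$-extensions of $\Q$ unramified outside certain sets ([MT2]). Guillot, Min\'a\v c and Topaz ([GMT]) have given equations for $N_5(\F_2)$-extensions, without control of ramification. A triple cubic symbol was constructed in [AMM], and Efrat ([E]) has extended the abstract theory to general fields. As far as we know, Amano's problem has remained open for every $n\ge5$.

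In this paper we solve it for all $n$ and all odd primes. Put $p^*=(-1)^{(p-1)/2}p$. We obtain the extension as the Galois closure of a tower $k_0=\Q$, $k_j=k_{j-1}(\sqrt{\theta_j})$ $(1\le j<n)$, where $\theta_1=p_1^*$ and the last radicand is a product of factors of R\'edei's shape:
\[
\theta_{n-1}=\delta\prod_{j=1}^{n-2}\bigl(X_j+Y_j\sqrt{\theta_j}\bigr),\qquad X_j^2-\theta_jY_j^2=b_jZ_j^2 .
\]
Here $b_j\in k_{j-1}$ is given by a formula, $(X_j,Y_j,Z_j)$ is an \emph{arbitrary} point of the conic over $k_{j-1}$, and $\delta\in\Q^\times$ is an explicit normalizing factor. The conics have points exactly when the extension exists (Theorem 3.1.5). The quadratic character of $\theta_{n-1}$ at $p_n$ defines our symbol, and we prove (Theorem 3.2.2)
\[
[p_1,\dots,p_n]=(-1)^{\mu_2(12\cdots n)} .
\]
We also obtain the following results.
\begin{itemize}
\item The extensions are classified (Theorem 2.2.2). If the shorter symbols are trivial, there are exactly $2^{\binom{n-2}2}$ of them. Thus the uniqueness of R\'edei's field does not extend to any $n\ge4$, although all the fields give the same symbol.
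\item Up to a square, $\theta_{n-1}$ is an algebraic integer whose conjugates have absolute value at most $(p_1p_{n-1})^{1/2}(p_2\cdots p_{n-2})^{1/4}$. None of these exponents can be lowered (Section 3.3).
\item With cyclic norm equations in place of conics, the construction works modulo every prime power $m$ (Theorem 4.1.3).
\item For fixed $m$ and $n$, the fields and symbols can be computed in expected time polynomial in $\log(p_1\cdots p_n)$ (Theorem 4.2.1).
\end{itemize}

Several of our tools are classical. Solving a central embedding problem by splitting a simple algebra goes back to Brauer and Witt ([W]), and descent through a solvable tower by norm equations is a familiar device. Our description of the algebra is modelled on the obstruction algebra of [CFOSS]. Removing ramification by a twist is due to Scholz and Reichardt (see [S, Chapter 2]). The search for a short element of rank one follows Ivanyos, R\'onyai and Schicho ([IRS]).

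\medskip
{\it Notation}. For a number field $F\subset\Qb$, we write $\cO_F$ for its ring of integers and $G_F$ for its absolute Galois group. Ramification refers to finite primes, and homomorphisms are continuous. The standard row vectors are $e_i$, the matrix units are $E_{ij}$, and $[x,y]=xyx^{-1}y^{-1}$. In the unitriangular group $N_n(R)$ over a ring $R$ we put $g_i=I_n+E_{i,i+1}$ $(1\le i<n)$, and $g_0=I_n+E_{1n}$, which is central.

\sect{\S1\quad The extensions of R\'edei and Amano}

We begin with the two known cases. In this section all $p_i$ are distinct primes $\equiv1\pmod4$ which are quadratic residues of each other.

\head{1.1. R\'edei's extension.} The equation $x^2-p_1y^2=p_2z^2$ has a solution in coprime integers with $y$ even and $x-y\equiv1\pmod4$. Put $\alpha=x+y\sqrt{p_1}$.

\head{Theorem 1.1.1} ([R], [A1]). {\it The field $\Q(\sqrt{p_1},\sqrt{p_2},\sqrt\alpha)$ is the unique dihedral extension of $\Q$ of degree $8$ which is ramified exactly at $p_1$ and $p_2$, with index $2$.}

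\medskip
One sets $[p_1,p_2,p_3]=1$ if $p_3$ splits completely in this field, and $-1$ otherwise.

\head{1.2. Amano's extension.} Amano's construction uses the conic $X^2-\alpha Y^2=p_3Z^2$ over $\Q(\sqrt{p_1})$.

\head{Theorem 1.2.1} ([A2, \S3]). {\it Suppose that $[p_1,p_2,p_3]=1$, that $p_1\equiv5\pmod8$, and that $\Q(\sqrt{p_1})$ has class number one. For a suitable integral point of the conic, the square roots of the conjugates of $X+Y\sqrt\alpha$, or those of $X+Z\sqrt{p_3}$, generate an $N_4(\F_2)$-extension of $\Q$ ramified exactly at $p_1,p_2,p_3$. If all triple symbols of $p_1,\dots,p_4$ are $1$, then $p_4$ splits completely in it if and only if $\mu_2(1234)=0$.}

\sect{\S2\quad Milnor invariants}

This section fixes the definition of the Milnor invariants and determines exactly which extensions are to be constructed.

\head{2.1. Milnor invariants for prime numbers.} Let $m>1$ be a power of a prime $l$, let $R=\Z/m\Z$, and let $S=\{p_1,\dots,p_r\}$ be a set of $r$ primes $\equiv1\pmod m$. Let $G_S(l)$ be the Galois group of the maximal pro-$l$ extension of $\Q$ unramified outside $S\cup\{\infty\}$. For each $i$, fix a prime of $\Qb$ over $p_i$, a Frobenius element $\sigma_i$, and an element $\tau_i$ of the inertia group which generates its maximal pro-$l$ quotient. Let $\hat F$ be the free pro-$l$ group on $x_1,\dots,x_r$.

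\head{Theorem 2.1.1} (Koch [K, Chapter 11]). {\it The map $x_i\mapsto\tau_i$ gives a presentation
\[
G_S(l)=\langle x_1,\dots,x_r\mid x_j^{p_j-1}[x_j,y_j]=1\ (1\le j\le r)\rangle ,
\]
where $y_j\in\hat F$ represents $\sigma_j$.}

\medskip
For a multi-index $J=(i_1\cdots i_s)$ and $f\in\hat F$, let $\mu_m(J;f)$ be the coefficient of $\X_{i_1}\cdots\X_{i_s}$ in the image of $f$ under the Magnus map $\hat F\to R\langle\langle\X_1,\dots,\X_r\rangle\rangle^\times$, $x_i\mapsto1+\X_i$. Following [Mo2], we set $\mu_m(Jj)=\mu_m(J;y_j)$.

\head{2.2. Extensions of R\'edei type.} Let $2\le n\le r+1$.

\head{Definition 2.2.1.} A homomorphism $\rho:G_S(l)\to N_n(R)$ is {\it of R\'edei type} for $(p_1,\dots,p_{n-1})$ if $\rho(\tau_i)$ is conjugate to $g_i$ in $N_n(R)$ for $i<n$, and is trivial for $i\ge n$. The fixed field $K_\rho$ of its kernel is called an {\it extension of R\'edei type}.

\medskip
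Such a $\rho$ is surjective, because the $g_i$ generate the $l$-group $N_n(R)$. The primes ramified in $K_\rho$ are $p_1,\dots,p_{n-1}$, with index $m$. For $m=2$ the notion does not depend on the choice of the $\tau_i$. It includes the fields of \S1 (see [A2, \S3.2]), and Morishita's field is the case $\rho(\tau_i)=g_i$.

Let $\mathcal C$ be the set of arrays $c=(c_{ij})_{1\le i<j<n}$ over $R$ with $c_{i,i+1}=1$. It has $m^{\binom{n-2}2}$ elements. In the rest of this section, $J=(i_1\cdots i_s)$ denotes a nonempty strictly increasing sequence in $\{1,\dots,n-1\}$. Put
\[
c_J=c_{i_1i_2}c_{i_2i_3}\cdots c_{i_{s-1}i_s},\qquad J^\circ=(i_2\cdots i_si_1),
\]
and let $\mathcal J(a,b)$ be the set of those $J$ with $i_1=a$ and $i_s=b$. We name two conditions:
\begin{itemize}
\item[(U)] $\mu_m(J)=\mu_m(J^\circ)=0$ for all $J$ of length at least $2$.
\item[(D)] $r\ge n$, and $\mu_m(Jn)=0$ for all $J\ne(12\cdots n-1)$.
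\end{itemize}

\head{Theorem 2.2.2.} {\it $(1)$ The extensions of R\'edei type for $(p_1,\dots,p_{n-1})$ correspond bijectively to the $c\in\mathcal C$ such that
\[
\sum_{J\in\mathcal J(a,b)}c_J\,\mu_m(J)=\sum_{J\in\mathcal J(a,b)}c_J\,\mu_m(J^\circ)=0\qquad(1\le a<b<n).
\]
$(2)$ Their number is $m^{\binom{n-2}2}$ if and only if {\rm(U)} holds.\\
$(3)$ If {\rm(D)} holds, then $\rho(\sigma_n)=g_0^{\mu_m(12\cdots n)}$ for every $\rho$ of R\'edei type.}

\begin{proof}
The conjugates of $g_i$ are the matrices $h_i=I_n+u_iv_i$, where the column $u_i$ has $i$-th entry $1$ and later entries $0$, and the row $v_i$ has $(i+1)$-th entry $1$ and earlier entries $0$. Given such $h_1,\dots,h_{n-1}$, put $c_{ij}=v_iu_j$ for $i<j$. Then $c\in\mathcal C$, and $v_iu_j=0$ for $i\ge j$. Choose a column $u_n$ with last entry $1$ such that $v_iu_n=0$ for $i\le n-2$. Then $U=(u_1,\dots,u_n)\in N_n(R)$ and
\[
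U^{-1}h_iU=g_i+\sum_{i+1<j<n}c_{ij}E_{ij}.
\]
Hence $\mathcal C$ classifies the tuples $(h_i)$ up to simultaneous conjugation.

Define $\rho$ on $\hat F$ by $x_i\mapsto h_i$ for $i<n$ and $x_i\mapsto I_n$ for $i\ge n$. Substituting $\rho(x_i)-I_n$ for $\X_i$ in the Magnus expansion gives
\[
\rho(y_j)=I_n+\sum_Jc_J\,\mu_m(Jj)\,u_{\min J}\,v_{\max J}.\leqno(2.2.2.1)
\]
Since $h_j^m=I_n$, Theorem 2.1.1 shows that $\rho$ factors through $G_S(l)$ if and only if $Y=\rho(y_j)$ commutes with $u_jv_j$ for each $j<n$. Comparing the $(j+1)$-th columns and the $j$-th rows in $Yu_jv_j=u_jv_jY$, we see that this means $Yu_j=u_j$ and $v_jY=v_j$. By (2.2.2.1),
\[
Yu_j-u_j=\sum_{a<j}\ \sum_{J\in\mathcal J(a,j)}c_J\mu_m(J)\,u_a,\qquad
v_jY-v_j=\sum_{j<b<n}\ \sum_{J\in\mathcal J(j,b)}c_J\mu_m(J^\circ)\,v_b .
\]
The $u_a$ are linearly independent, and so are the $v_b$. This gives the equations in (1).

To finish (1), we show that the kernel of $\rho$ determines $c$. If $P^2=Q^2=QP=0$, then $[I_n+P,I_n+Q]=I_n+PQ$. So for $i<j$ the element $[\cdots[h_i,h_{i+1}],\dots,h_j]$ equals $I_n+u_iv_j$ and has order $m$, and $[h_i,h_j]$ is its $c_{ij}$-th power. Thus $c_{ij}$ can be read off from the relations among the $h_i$.

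The sums in (1) are multilinear polynomials in the variables $c_{ij}$ $(j\ge i+2)$, and distinct $J\in\mathcal J(a,b)$ give distinct monomials. Such a polynomial vanishes everywhere only if its coefficients vanish. This proves (2). Finally (3) follows from (2.2.2.1), since $u_1v_{n-1}=E_{1n}$.
\end{proof}

\sect{\S3\quad Construction of $N_n(\F_2)$-extensions and the $n$-th multiple residue symbol}

In this section $m=2$, so the $p_i$ are arbitrary distinct odd primes. We construct every extension of R\'edei type, define the symbol, and estimate the size of the radicand.

\head{3.1. Construction of the extensions.} Fix conjugates $h_1,\dots,h_{n-1}$ of $g_1,\dots,g_{n-1}$. We look for the homomorphism $\rho$ of R\'edei type with $\rho(\tau_i)=h_i$, without assuming that it exists. We shall describe it by radicals.

\head{Definition 3.1.1.} A {\it radical system} for $\rho$ is a map $\phi:\F_2^n\to\Qb^\times$ on row vectors such that
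\[
\phi(v+e_n)=-\phi(v),\qquad \sigma\bigl(\phi(v\rho(\sigma))\bigr)=\phi(v)\quad(\sigma\in G_\Q).
\]

For $n=2$, $\rho$ is given by the character of $\Q(\sqrt{p_1^*})$, and we take $\phi(0)=1$ and $\phi(e_1)=\sqrt{p_1^*}$.

Let $n\ge3$. If $\rho$ exists, its upper left and lower right blocks $\rho'$ and $\rho''$ of size $n-1$ are of R\'edei type for $(p_1,\dots,p_{n-2})$ and $(p_2,\dots,p_{n-1})$. Their values on the $\tau_i$ are the blocks of the $h_i$. We therefore assume by induction that $\rho'$ and $\rho''$ exist, and that they and their diagonal blocks have been constructed with radical systems. They agree on their common block, since the $\tau_i$ generate $G_S(2)$. So they define
\[
\bar\rho:G_\Q\longrightarrow N_n(\F_2)/\langle g_0\rangle .
\]
Let $L$ be the field cut out by $\bar\rho$. It is unramified outside $p_1,\dots,p_{n-1}$. Choose a representative $g(\sigma)\in N_n(\F_2)$ of each $\bar\rho(\sigma)$. By a {\it lift} we mean a homomorphism $G_\Q\to N_n(\F_2)$ lifting $\bar\rho$.

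For $0\le j\le n-2$, let $k_j$ be the fixed field of the subgroup defined by $g(\sigma)_{12}=\dots=g(\sigma)_{1,j+1}=0$. It has degree $2^j$. For $j\ge1$, let $\sqrt{\theta_j}$ be the value at $e_1$ of the radical system for the upper left block of size $j+1$. An element $\sigma\in G_{k_{j-1}}$ multiplies it by $(-1)^{g(\sigma)_{1,j+1}}$. Hence $\theta_j\in k_{j-1}$ and $k_j=k_{j-1}(\sqrt{\theta_j})$.

We regard the radical system $\phi$ for $\rho''$ as a function on the hyperplane $v_1=0$ of $\F_2^n$. Our task is to extend it to $v_1=1$. Let $W$ be the space of functions $w:\{v\in\F_2^n\mid v_1=1\}\to\Qb$ with $w(v+e_n)=-w(v)$. We identify $w$ with the column $(w_t)_{t\in T}$ of its values on
\[
T=\{t\in\F_2^n\mid t_1=1,\ t_n=0\},\qquad d:=|T|=2^{n-2}.
\]
Put $T_j=\{t\in T\mid t_2=\dots=t_{j+1}=0\}$, so that $T_0=T$ and $T_{n-2}=\{e_1\}$. Define
\[
(\sigma*w)(v)=\sigma\bigl(w(v\,g(\sigma))\bigr).\leqno(3.1.1.1)
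\]
Up to sign, this is an action of $G_\Q$ and is independent of the representatives. Writing $t\,g(\sigma)=t^\sigma+\epsilon_\sigma(t)e_n$ with $t^\sigma\in T$, we have
\[
(\sigma*w)_t=(-1)^{\epsilon_\sigma(t)}\sigma(w_{t^\sigma}).
\]
Thus $\sigma*w=P_\sigma\,\sigma(w)$ for a signed permutation matrix $P_\sigma$. On $T\times T$ matrices we get a true action $\sigma*B=P_\sigma\,\sigma(B)P_\sigma\tp$. Let $A$ be the $\Q$-algebra of invariant matrices. Their entries lie in $L$, and for $B\in A$ we have
\[
\sigma(w\tp Bw')=(\sigma*w)\tp B\,(\sigma*w').\leqno(3.1.1.2)
\]
We call $w\ne0$ {\it $F$-admissible} if $\sigma*w=\pm w$ for all $\sigma\in G_F$. Equivalently, $ww\tp$ is invariant under $G_F$.

The action $t\mapsto t^\sigma$ on $T$ is transitive, and the stabilizer of $e_1$ is $G_{k_{n-2}}$. For $\omega\in k_{n-2}$ we label the conjugates by $\omega_t=\sigma^{-1}(\omega)$, where $t=e_1^\sigma$. Then $\sigma(\omega_{t^\sigma})=\omega_t$ for all $t$ and $\sigma$. Fix a primitive element $\omega$ of $k_{n-2}$. For $a\in\Q^\times$, let $\chi_a:G_\Q\to\F_2$ be the character of $\Q(\sqrt a)$.

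\head{Lemma 3.1.2.} {\it $(1)$ The algebra $A$ consists of the matrices
\[
B_f=\bigl(\phi(s+t)\,f(\omega_s,\omega_t)\bigr)_{s,t\in T},
\]
where $f$ is a polynomial over $\Q$ of degree $<d$ in each variable. Its symmetric elements span all symmetric matrices over $\Qb$.\\
$(2)$ If $w$ is $\Q$-admissible, then all $w_t\neq0$, and there is a unique lift $\rho_w$ with $\sigma(w(v\rho_w(\sigma)))=w(v)$. For $a\in\Q^\times$ we have $\rho_{\sqrt a\,w}=\rho_w\,g_0^{\chi_a}$.}

\begin{proof}
(1) By interpolation, every matrix over $\Qb$ is $B_f$ for a unique $f$ over $\Qb$ of degree $<d$ in each variable, and $B_f$ is symmetric if and only if $f$ is. Definition 3.1.1 for $\rho''$ gives
\[
(-1)^{\epsilon_\sigma(s)+\epsilon_\sigma(t)}\sigma(\phi(s^\sigma+t^\sigma))=\phi(s+t).
\]
Hence $\sigma*B_f=B_{\sigma(f)}$, and (1) follows.

(2) The first assertion follows from transitivity. For each $\sigma$, exactly one of the two possible representatives $g(\sigma)$ makes $\sigma*w=w$; call it $\rho_w(\sigma)$. The product $\rho_w(\sigma)\rho_w(\sigma')$ has this property for $\sigma\sigma'$, so $\rho_w$ is a homomorphism. The last assertion holds because changing the representative changes the sign of $\sigma*w$.
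\end{proof}

For $n=3$, the symmetric elements of $A$ are the matrices
\[
\begin{pmatrix}x+y\sqrt{p_1^*}&z\sqrt{p_2^*}\\ z\sqrt{p_2^*}&x-y\sqrt{p_1^*}\end{pmatrix}\qquad(x,y,z\in\Q),
\]
and the condition of being of the form $ww\tp$ is R\'edei's equation. In general we find a $\Q$-admissible vector by going down the tower, with one conic at each step.

\head{Proposition 3.1.3.} {\it Let $1\le j\le n-2$, and let $w$ be $k_j$-admissible with support in $T_j$. Take $\sigma\in G_{k_{j-1}}\setminus G_{k_j}$ and put $w'=\sigma*w$. Choose a symmetric $B_f\in A$ such that
\[
\kappa:=w\tp B_fw'=\sum_{s,t\in T}\phi(s+t)f(\omega_s,\omega_t)\,w_sw'_t\ne0 .
\]
Then $b_j:=\kappa^2$ lies in $k_{j-1}$, and the following hold.\\
$(1)$ If $\bar\rho$ has a lift, the conic
\[
C_j:\quad X^2-\theta_jY^2=b_jZ^2
\]
has a point over $k_{j-1}$.\\
$(2)$ Let $(X,Y,Z)\ne0$ be any solution in $k_{j-1}$, and put $\xi=X+Y\sqrt{\theta_j}$. Then
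\[
w^+=(\xi w+Z\kappa w')/\sqrt\xi
\]
is $k_{j-1}$-admissible with support in $T_{j-1}$, and $(w^+_{e_1})^2=\xi w_{e_1}^2$.}

\begin{proof}
The vector $w'$ is supported in $T_{j-1}\setminus T_j$. So the symmetric matrix $H=ww'{}\tp+w'w\tp$ is nonzero, and by Lemma 3.1.2 (1) any basis of the symmetric part of $A$ contains a suitable $B_f$.

The subgroup $G_{k_j}$ has index $2$ in $G_{k_{j-1}}$. Its elements fix $w$ and $w'$ up to sign, and the other elements of $G_{k_{j-1}}$ interchange them up to sign. By (3.1.1.2) and the symmetry of $B_f$, each element of $G_{k_{j-1}}$ multiplies $\kappa$ and $H$ by the same sign. Thus $\kappa^2$ and $\kappa H$ are invariant under $G_{k_{j-1}}$.

(1) Use the values of the lift as the representatives $g(\sigma)$. This does not change $b_j$, and $*$ becomes a true action on $W$. The group $G_{k_j}$ acts on $w$ through a quadratic character. So $w=\sqrt a\,u$ with $a\in k_j^\times$ and $u$ fixed by $G_{k_j}$. By (3.1.1.2), the number $q=u\tp B_f(\sigma*u)$ lies in $k_{j-1}$. Therefore $b_j=a\,\sigma(a)\,q^2=N_{k_j/k_{j-1}}(aq)$.

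(2) Since $\theta_j$ is not a square in $k_{j-1}$, we have $\xi\ne0$. From $\xi\,\sigma(\xi)=Z^2\kappa^2$ we get
\[
w^+(w^+)\tp=\xi\,ww\tp+\sigma(\xi)\,w'w'{}\tp+Z\kappa H,
\]
which is invariant under $G_{k_{j-1}}$. The remaining assertions follow from the supports of $w$ and $w'$.
\end{proof}

Next we adjust the ramification. Let $\Lambda$ be the lattice of symmetric matrices in $A$ with entries in $\cO_L$. A $\Q$-admissible $w$ is called {\it primitive} if $ww\tp$ is a primitive element of $\Lambda$. Any $\Q$-admissible vector becomes primitive after multiplication by $\sqrt a$, where $a\in\Q^\times$ is found by taking a greatest common divisor of rational numbers.

\head{Proposition 3.1.4.} {\it Let $w$ be primitive. Then the $w_t$ are algebraic integers, and their common prime factors divide $p_1\cdots p_{n-1}$. There are a sign $\varepsilon$ and exponents $\varepsilon_i\in\{0,1\}$ such that, for $a=\varepsilon\prod_{i<n}(p_i^*)^{\varepsilon_i}$, the lift $\rho_{\sqrt a\,w}$ is of R\'edei type and sends $\tau_i$ to $h_i$.}

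\begin{proof}
The $w_t^2$ lie in $\cO_L$, and the ideal of $\cO_L$ generated by all $w_sw_t$ is Galois stable. Let $q\ne p_1,\dots,p_{n-1}$ be a prime number. It is unramified in $L$. If one prime over $q$ divided this ideal, then $q$ itself would divide it, against primitivity. So at each prime of $\Qb$ over $q$, some $w_t$ is a unit.

The inertia group at this prime is killed by $\bar\rho$, so it acts on every $w_t$ by the character $(-1)^{(\rho_w)_{1n}}$. If $q$ is odd, it fixes the square root of a unit of $L$, and so $\rho_w$ is unramified at $q$.

Let $q=2$. The unramified homomorphism $\bar\rho|G_{\Q_2}$ has an unramified lift, and $\rho_w|G_{\Q_2}$ differs from it by a quadratic character. Hence $\rho_{\sqrt\varepsilon\,w}$ is unramified at $2$ for some $\varepsilon\in\{\pm1,\pm2\}$. Then every $\sqrt\varepsilon\,w_t$ lies in an unramified extension of $\Q_2$. Since some $w_t$ is a unit, $\varepsilon=\pm1$.

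Finally, $\rho_{\sqrt\varepsilon\,w}(\tau_i)=h_ig_0^{\varepsilon_i}$ with $\varepsilon_i\in\{0,1\}$. The character $\chi_{p_i^*}$ is ramified exactly at $p_i$, so the assertion follows from Lemma 3.1.2 (2).
\end{proof}

We can now carry out the construction. Start from the column with entry $1$ at $e_1$ and $0$ elsewhere, which is $k_{n-2}$-admissible. Apply Proposition 3.1.3 for $j=n-2,\dots,1$, choosing a solution $(X_j,Y_j,Z_j)$ of each $C_j$. In the first step we may take $f=1$, which gives $b_{n-2}=\phi(e_{n-1})^2=p_{n-1}^*$. Make the resulting vector primitive and multiply it by the factor $\sqrt a$ of Proposition 3.1.4. Call the outcome $w$, and put
\[
\theta_{n-1}=w_{e_1}^2,\qquad k_{n-1}=k_{n-2}(\sqrt{\theta_{n-1}}).
\]

\head{Theorem 3.1.5.} {\it If $\rho$ exists, each of the conics $C_{n-2},\dots,C_1$ has a point, whatever choices were made before. Conversely, if they all have points for one sequence of choices, then $\rho$ exists. In that case the following hold.\\
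$(1)$ The functions $\phi$ and $w$ together form a radical system for $\rho$.\\
$(2)$ With $\delta\in\Q^\times$ the product of the two normalizing factors,
\[
\theta_{n-1}=\delta\prod_{j=1}^{n-2}\bigl(X_j+Y_j\sqrt{\theta_j}\bigr)\in\cO_{k_{n-2}} .
\]
$(3)$ The square roots of the conjugates of $\theta_{n-1}$ generate $K_\rho$ over $\Q$. This field has Galois group $N_n(\F_2)$ and is ramified exactly at $p_1,\dots,p_{n-1}$, with index $2$.}

\begin{proof}
The first assertion is Proposition 3.1.3 (1). The converse, with $\rho=\rho_w$, follows from Propositions 3.1.3 (2) and 3.1.4, and so does (2). Part (1) is Lemma 3.1.2 (2).

For (3), the square roots in question are the $\pm w_t$. They lie in $K_\rho$ by (1). The subgroup of $N_n(\F_2)$ which fixes them all is normal and does not contain $g_0$. As $g_0$ generates the centre of this $2$-group, the subgroup is trivial.
\end{proof}

Part (1) completes the induction. There are $n-s+1$ diagonal blocks of size $s$, and each needs $s-2$ conics. So the whole construction uses $\sum_{s=3}^n(n-s+1)(s-2)=\binom n3$ conics.

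\head{3.2. The $n$-th multiple residue symbol.} Suppose that an extension of R\'edei type exists for $(p_1,\dots,p_{n-1})$ and that (D) holds. By Theorem 2.2.2 (3), $p_n$ splits completely in $k_{n-2}$. By Proposition 3.1.4, some prime $\mathfrak p$ of $k_{n-2}$ over $p_n$ does not divide $\theta_{n-1}$.

\head{Definition 3.2.1.} The {\it $n$-th multiple residue symbol} is the Legendre symbol
\[
[p_1,\dots,p_n]=\left(\frac{\theta_{n-1}\bmod\mathfrak p}{p_n}\right).
\]

\head{Theorem 3.2.2.} {\it We have
\[
[p_1,\dots,p_n]=(-1)^{\mu_2(12\cdots n)}.
\]
For every extension $K$ of R\'edei type, the symbol is $1$ if and only if $p_n$ splits completely in $K$. In particular it depends only on $(p_1,\dots,p_n)$.}

\begin{proof}
By Theorem 2.2.2 (3), every $\rho$ of R\'edei type sends every Frobenius element over $p_n$ to the central element $g_0^{\mu_2(12\cdots n)}$. Since $g_0$ changes the sign of $\sqrt{\theta_{n-1}}$, all assertions follow.
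\end{proof}

\head{Corollary 3.2.3.} {\it Let $p_1,\dots,p_n$ be distinct odd primes. Suppose, successively for $s=2,\dots,n-1$, that all symbols $[p_{i_1},\dots,p_{i_s}]$ with distinct indices equal $1$. Then there are exactly $2^{\binom{n-2}2}$ extensions of R\'edei type for $(p_1,\dots,p_{n-1})$, all given by Theorem $3.1.5$, and $[p_1,\dots,p_n]$ is defined and equals $(-1)^{\mu_2(12\cdots n)}$.}

\begin{proof}
Conditions (U) and (D) involve only multi-indices of length $<n$ without repetition. So the assertion follows by induction from Theorems 2.2.2 and 3.2.2.
\end{proof}

For $n=4$ this removes the assumptions on the class number and on the residues modulo $4$ and $8$ from the main result of [A2].

\head{Example 3.2.4.} Let $n=4$ and $p_i\equiv1\pmod4$. As in 1.1, take solutions $(x,y,z)$ for $(p_1,p_2)$ and $(x',y',z')$ for $(p_2,p_3)$. They define $\rho'$ and $\rho''$, and $\theta_2=\alpha$. The conic $C_2$ is Amano's conic $X^2-\alpha Y^2=p_3Z^2$. Expanding $\kappa^2$ with $f=1$ in the second step gives
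\[
b_1/4=x'(X\bar X+p_3Z\bar Z)+p_2y'z\,Y\bar Y+p_3z'(X\bar Z+\bar XZ),
\]
where the bar is the conjugation of $\Q(\sqrt{p_1})$. The conic $C_1$ over $\Q$ replaces the use of the class number and the fundamental unit in [A2].

Take $(p_1,p_2,p_3)=(17,157,89)$. Theorem 1.2.1 applies neither to this triple nor to its reverse. We may choose $(x,y,z)=(15,2,1)$, $(x',y',z')=(-51,\pm4,1)$ and
\[
(X,Y,Z)=(47+22\sqrt{17},\ 12,\ 5+2\sqrt{17}).
\]
The two signs give $b_1/4=708^2$ and $b_1/4=89\cdot60^2$. As $-19+4\sqrt{17}$ has norm $89$, we obtain the radicands
\[
\theta=47+22\sqrt{17}+12\sqrt{15+2\sqrt{17}},\qquad \theta'=(-19+4\sqrt{17})\,\theta .
\]
Both are $\equiv1\pmod4$, and the conjugates of each have no common prime factor outside $p_1p_2p_3$. So they are normalized up to a product of the $p_i$, which affects neither the field nor the symbol.

The two fields are different. Otherwise they would contain R\'edei's field for $(17,89)$, where inertia groups at $17$ and $89$ never commute, whereas $g_1$ and $g_3$ do. Hence they are the two extensions of R\'edei type.

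The prime $467$ splits completely in the three R\'edei fields, so (D) holds. Modulo $467$ we have $22^2\equiv17$ and $153^2\equiv15+2\cdot22$, which gives $\theta\equiv32$. Therefore
\[
[17,157,89,467]=-1 .
\]

\head{3.3. The size of the radicand.} Let $n\ge3$ and let $\rho$ be of R\'edei type. Write $\|\theta\|$ for the largest absolute value of a conjugate of $\theta$, and put
\[
H(\rho)=\min\{\|\theta\|\mid\theta\in\cO_{k_{n-2}},\ k_{n-1}=k_{n-2}(\sqrt\theta)\}.
\]
Let $\nu_1=\nu_{n-1}=1/2$, and $\nu_i=1/4$ for $1<i<n-1$. For $n=3$, the upper bound below is that of Holzer's theorem on Legendre's equation ([H]).

\head{Theorem 3.3.1.} {\it We have}
\[
4^{2-n}\max_{i<n}p_i^{\nu_i}\ \le\ H(\rho)\ \le\ \prod_{i<n}p_i^{\nu_i}.
\]

\begin{proof}
Take $g(\sigma)=\rho(\sigma)$. Let $\cO^-$ be the kernel of the trace $\cO_{k_{n-1}}\to\cO_{k_{n-2}}$. It has rank $d$, and the $\theta$ in question are the squares of its nonzero elements. An element $x\in\cO^-$ is $\lambda w_{e_1}$ with $\lambda\in k_{n-2}$. It corresponds to the invariant vector $u=(\lambda_tw_t)_t$, and the conjugates of $x$ are the $\pm u_t$.

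{\it Upper bound.} Let $\Delta$ be the determinant of the $d$ linear forms $x\mapsto u_t$ on a basis of $\cO^-$, and let $D_j$ be the absolute value of the discriminant of $k_j$. The trace is surjective, because the ramification is tame. So our basis, together with lifts of a basis of $\cO_{k_{n-2}}$, is a basis of $\cO_{k_{n-1}}$. In its matrix of conjugates, the columns come in pairs belonging to embeddings which agree on $k_{n-2}$. Adding one column of each pair to the other makes the matrix block triangular. Hence $D_{n-1}=|\Delta|^2D_{n-2}$.

By tameness, the exponent of $p_i$ in $D_j$ is the number of $2$-cycles of $g_i$ on $\{v\in\F_2^{j+1}\mid v_1=1\}$. For $j\geq 1$ this number is $2^{j-1}$ if $i=1$, $2^{j-2}$ if $2\le i\le j$, and $0$ if $i>j$. Thus $|\Delta|^2=\prod_ip_i^{\nu_id}$.

Complex conjugation permutes our forms up to sign. After multiplication by fourth roots of unity, they are therefore real or occur in conjugate pairs. Minkowski's theorem on linear forms gives $x\ne0$ with $|u_t|\le|\Delta|^{1/d}$ for all $t$, and $\theta=x^2$ satisfies the bound.

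{\it Lower bound.} Let $x\ne0$ and fix $i$. For a row $a\in\F_2^i$ with first entry $1$ and a column $b\in\F_2^{n-i}$ with last entry $1$, put
\[
\hat u(a,b)=\frac12\sum_{y\in\F_2^{n-i}}(-1)^{yb}\,u(a,y).
\]
Each term occurs twice, so these $d$ numbers are algebraic integers. They are not all zero, by Fourier inversion. If $\rho(\sigma)=\bigl(\begin{smallmatrix}g'&h\\0&g''\end{smallmatrix}\bigr)$ with $g'$ of size $i$, a change of variable gives
\[
\sigma^{-1}(\hat u(a,b))=(-1)^{ahg''^{-1}b}\,\hat u(ag',g''^{-1}b).
\]
As $\rho$ is surjective, $G_\Q$ permutes the $\hat u(a,b)^2$ transitively. Their product $\Pi$ is thus a nonzero rational integer.

Let $\mathfrak P$ be a prime of $K_\rho$ over $p_i$ with inertia group $\langle g_i\rangle$. The element $g_i$ multiplies $\hat u(a,b)$ by $(-1)^{a_ib_1}$. So $\hat u(a,b)\in\mathfrak P$ for the $\nu_id$ pairs with $a_i=b_1=1$. Since $\mathfrak P$ has ramification index $2$, $p_i^{\nu_id}$ divides $\Pi$. Hence
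\[
p_i^{\nu_i}\le\max|\hat u(a,b)|^2\le d^2\|x^2\|.\qedhere
\]
\end{proof}

The next proposition shows that the hypothesis of Corollary 3.2.3 can be met for every $n$. It also shows that no exponent $\nu_i$ in the upper bound can be lowered: fix $n-2$ primes and let $p_i=q$ tend to infinity. Its proof is an argument of Scholz--Reichardt type.

\head{Proposition 3.3.2.} {\it For every $r\ge0$, there are a set $S$ of $r$ odd primes and infinitely many odd primes $q$ such that, for $S\cup\{q\}$, all $\mu_2(I)$ without repeated indices vanish.}

\begin{proof}
Let $\mathcal A_S$ be the quotient of $\F_2\langle\X_p\mid p\in S\rangle$ by the monomials with a repeated letter. Call $S$ {\it unlinked} if there is a homomorphism $\psi:G_S(2)\to\mathcal A_S^\times$ with $\psi(\tau_p)$ conjugate to $1+\X_p$ for all $p\in S$. In that case $\X_p\mapsto\psi(\tau_p)-1$ defines an automorphism of $\mathcal A_S$, so we may assume $\psi(\tau_p)=1+\X_p$. Then $\X_p$ commutes with the image of the Magnus expansion of $y_p$, which forces all $\mu_2(I)$ without repeated indices to vanish. The empty set is unlinked. So it suffices to show that, if $S$ is unlinked, then so is $S\cup\{q\}$ for infinitely many $q$.

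With a new letter $\X_q$, we have $\mathcal A_{S\cup\{q\}}=\mathcal A_S\oplus V$, where $V$ is the ideal generated by $\X_q$ and $V^2=0$. Let $G_\Q$ act on $V$ by conjugation through $\psi$, and let $V^*$ be the dual module. Put $\Sigma=S\cup\{2,\infty\}$, and let $G_\Sigma$ be the Galois group of the maximal extension unramified outside $\Sigma$. Choose a finite Galois extension of $\Q$ over which $V$ becomes trivial and all classes of the finite group $H^1(G_\Sigma,V^*)$ vanish. Let $q\notin\Sigma$ split completely in it. By Poitou--Tate duality ([NSW, Chapter VIII]), the sequence
\[
H^1(G_{\Sigma\cup\{q\}},V)\to\bigoplus_{v\in\Sigma}H^1(\Q_v,V)\oplus\frac{H^1(\Q_q,V)}{H^1_{\rm ur}(\Q_q,V)}\to H^1(G_\Sigma,V^*)^\vee
\]
is exact. Evaluation at $\tau_q$ identifies the summand at $q$ with $V$, and this summand maps to zero by the choice of $q$. So there is a cocycle $f$ of $G_{\Sigma\cup\{q\}}$ with $f(\tau_q)=\X_q$ which is a coboundary at each place of $\Sigma$. The homomorphism $(1+f)\psi$ is conjugate to $\psi$ at each such place, hence is unramified at $2$, and it sends $\tau_q$ to $1+\X_q$.
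\end{proof}

\sect{\S4\quad Higher power residue symbols and computation}

We return to a general prime power $m$, and then estimate the cost of the construction.

\head{4.1. Construction modulo $m$.} Let $\zeta$ be a primitive $m$-th root of unity and $k=\Q(\zeta)$. Note that $\tau_i,\sigma_i\in G_k$. Let $\rho:G_S(l)\to N_n(R)$ be \emph{any} homomorphism, given by the matrices $h_i=\rho(\tau_i)$. As $l$ is totally ramified in $k$ and unramified in $K_\rho$, it suffices to construct $\rho|G_k$.

By induction we know $\bar\rho=\rho\bmod\langle g_0\rangle$, which is trivial if $n=2$. Define $g(\sigma)$, $T$, $T_j$, $L$ and $k_j$ as in 3.1, with $R$ in place of $\F_2$ and with base field $k_0=k$. Now $d=m^{n-2}$, and $k_j/k_{j-1}$ is cyclic of some degree $m_j$ dividing $m$. Let $W$ be the space of functions on $\{v\in R^n\mid v_1=1\}$ with $w(v+e_n)=\zeta^{-1}w(v)$. Formula (3.1.1.1) defines an action of $G_k$ on $W$ up to powers of $\zeta$.

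Let $A\subset M_d(L)$ be the $k$-algebra of matrices which commute with these operators. It is found from $\bar\rho$ by linear algebra. In proofs we may take $g(\sigma)=\rho(\sigma)$. By Galois descent, the invariant vectors then form a $k$-space $W_0$ with $W=W_0\otimes_k\Qb$, and $A={\rm End}_k(W_0)$.

\head{Lemma 4.1.1.} {\it Let $1\le j\le n-2$. Suppose that $w$ is supported in $T_j$, that $w_{e_1}\ne0$, and that the line $\Qb w$ is stable under $G_{k_j}$. Let $\sigma\in G_{k_{j-1}}$ generate ${\rm Gal}(k_j/k_{j-1})$ and put $w'=\sigma*w$. Choose $B\in A$ with
\[
\kappa:=\sum_{w'_t\ne0}(Bw)_t/w'_t\ne0,
\]
and put $\Phi(x)=\kappa\,(\sigma*x)$ for $x\in W$. Then $\Phi^{m_j}(w)=b_jw$, where $b_j$ is a nonzero norm from $k_j$ to $k_{j-1}$. For any $\eta\in k_j$ of norm $b_j^{-1}$, the vector $w^+=\sum_{i=0}^{m_j-1}(\eta\Phi)^i(w)$ satisfies the same hypotheses with $j-1$ in place of $j$.}

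\begin{proof}
A suitable $B$ exists because $A$ spans $M_d(\Qb)$. The operator $\Phi$ does not depend on the representative $g(\sigma)$, so we take $g=\rho$. By Hilbert's Theorem 90, $w=\lambda u$ with $\lambda\in\Qb^\times$ and $u$ fixed by $G_{k_j}$. The vectors $u'=\sigma*u$ and $Bu$ are also fixed by $G_{k_j}$. Hence $\beta=\sum_{u'_t\ne0}(Bu)_t/u'_t$ lies in $k_j$. We have $\kappa=\beta\lambda/\sigma(\lambda)$, so $\Phi(\lambda x)=\lambda\beta\,(\sigma*x)$. Therefore $b_j=N_{k_j/k_{j-1}}(\beta)$.

As $\eta\beta$ has norm $1$, it equals $\sigma(\gamma)/\gamma$ with $\gamma\in k_j^\times$. Then $w^+=\lambda\gamma^{-1}\sum_i\sigma^i*(\gamma u)$ is a multiple of a vector fixed by $G_{k_{j-1}}$. The summands have disjoint supports in $T_{j-1}$, so $w^+_{e_1}=w_{e_1}$.
\end{proof}

Starting from the same column as in 3.1, we reach a vector $w$ with $w_{e_1}\ne0$ which spans a $G_k$-stable line. We normalize any such vector as follows.

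Let $T'$ be the orbit of $e_1$ in $T$, and let $\omega$ generate $k_{n-2}$ over $k$. By Vandermonde's determinant, we can choose $0\le a<|T'|$ so that the denominator of
\[
\vartheta=w_{e_1}^m\Big/\sum_{t\in T'}\omega_t^aw_t^m
\]
is nonzero. If $w=\lambda u$ with $u\in W_0$, then $\vartheta=u_{e_1}^m/{\rm Tr}_{k_{n-2}/k}(\omega^au_{e_1}^m)$. So $\vartheta\in k^\times u_{e_1}^m\subset k_{n-2}$.

Let $\Sigma$ be a finite set of primes of $k$ which contains those over $S\cup\{l\}$ and generates the class group. In a Galois extension of $k$ unramified outside $\Sigma$, each Galois stable fractional ideal of the $\Sigma$-integers is generated by an element of $k$. So, after dividing $\vartheta$ by an element of $k$, we may assume that its conjugates over $k$ generate the unit ideal outside $\Sigma$.

For a $\Sigma$-unit $\delta$ of $k$, rescale $w$ so that $w_{e_1}^m=\delta\vartheta$. Then $\sigma*w\in\langle\zeta\rangle w$ for $\sigma\in G_k$. As in Lemma 3.1.2 (2), this defines a lift $\rho_\delta$ of $\bar\rho|G_k$, which depends only on $\delta$ modulo $m$-th powers.

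\head{Lemma 4.1.2.} {\it The homomorphism $\rho|G_k$ is one of the finitely many $\rho_\delta$. It is the only one which is unramified outside $S$ and satisfies}
\[
\rho_\delta(\tau_i)=h_i,\qquad\rho_\delta(\gamma\sigma\gamma^{-1})=g(\gamma)\rho_\delta(\sigma)g(\gamma)^{-1}\quad(\gamma\in G_\Q,\ \sigma\in G_k).
\]

\begin{proof}
The $u_t$ $(t\in T')$ generate a Galois stable ideal in $K_\rho k$. After scaling $u$ by an element of $k$, it is the unit ideal outside $\Sigma$. The same then holds for the ideal generated by the $u_t^m$. Hence $\delta=u_{e_1}^m/\vartheta$ is a $\Sigma$-unit, and $\rho_\delta=\rho|G_k$. This lift has the stated properties.

Any other lift with these properties is $\rho g_0^\chi$, where $\chi:G_k\to R$ is a character invariant under conjugation by $G_\Q$. It is unramified outside $S$ and kills the $\tau_i$, so it is unramified at all finite primes. Its field $k_\chi$ is Galois over $\Q$, and ${\rm Gal}(k_\chi/k)$ is central. An inertia group at $l$ is a complement to this central subgroup, and is therefore normal. Its fixed field is an unramified extension of $\Q$ of degree $[k_\chi:k]$. Thus $\chi=0$.
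\end{proof}

These conditions can be tested in an explicit finite Galois extension of $\Q$. We have obtained the following.

\head{Theorem 4.1.3.} {\it Let $\rho:G_S(l)\to N_n(\Z/m\Z)$ be a homomorphism. The above procedure constructs $\rho$ from the matrices $\rho(\tau_i)$ by at most $\binom n3$ cyclic norm equations, each solvable whatever choices were made before. It gives $\theta=\delta\vartheta\in k_{n-2}$ such that $K_\rho(\zeta)=L(\sqrt[m]\theta)$ and
\[
\sigma(\sqrt[m]\theta)=\zeta^{\rho(\sigma)_{1n}}\sqrt[m]\theta\qquad(\sigma\in G_{k_{n-2}}).
\]
Suppose that $\rho$ is of R\'edei type and that {\rm(D)} holds. Let $\mathfrak p$ be a prime of $k_{n-2}$ over $p_n$, and change $\theta$ by an $m$-th power into a $\mathfrak p$-unit. Then the $m$-th power residue symbol satisfies}
\[
[p_1,\dots,p_n]_m:=\left(\frac\theta{\mathfrak p}\right)_m=\zeta^{\mu_m(12\cdots n)} .
\]

\begin{proof}
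The first assertion follows from Lemmas 4.1.1 and 4.1.2. Scale $w$ so that $w_{e_1}^m=\theta$. Then $\sigma(w(e_1\rho(\sigma)))=w(e_1)$, and $e_1\rho(\sigma)=e_1+\rho(\sigma)_{1n}e_n$ for $\sigma\in G_{k_{n-2}}$. This gives the action on $\sqrt[m]\theta$, and hence the description of $K_\rho(\zeta)$. In the last assertion $\mathfrak p$ is unramified in $k_{n-2}(\sqrt[m]\theta)$, so $m$ divides the valuation of $\theta$. The formula then follows from Theorem 2.2.2 (3).
\end{proof}

\head{4.2. Computation.} The norm equations above live over fields of large discriminant. For computation it is better to solve those belonging to one block all at once, in the algebra $A$ over the fixed field $k$.

In this subsection, ``polynomial time'' allows calls to an algorithm which factors polynomials over finite fields. It therefore implies expected polynomial time, unconditionally. We use the following known facts.
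\begin{itemize}
\item[(a)] For number fields of bounded degree, composita, Galois closures and Galois groups are computable in polynomial time ([L]). So are the ring of integers and the decomposition of a given prime, provided that we are given a set of primes containing the ramified ones ([BL], [L]).
\item[(b)] An order in a semisimple $\Q$-algebra can be enlarged to a maximal order in polynomial time, given the prime factors of its discriminant ([IR]).
\end{itemize}
The algorithm chooses the primes over $p_i$ and the $\tau_i$ compatibly in the successive fields.

\head{Theorem 4.2.1.} {\it Fix $m,n,r$. Given $p_1,\dots,p_r$ and $h_1,\dots,h_r\in N_n(R)$, one can decide whether a homomorphism $\rho:G_S(l)\to N_n(R)$ with $\rho(\tau_i)=h_i$ exists, and if so compute $\theta$ and $K_\rho$, in time polynomial in $\log(p_1\cdots p_r)$. In particular, the extensions of R\'edei type and the symbol $[p_1,\dots,p_n]_m$ are computable in polynomial time.}

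\begin{proof}
The number of blocks is bounded, so it suffices to treat one induction step. Assume first that $\rho$ exists. Implied constants depend only on $m$ and $n$.

{\it Step 1: a maximal order.} Compute the order $\mathcal R_0=A\cap M_d(\cO_L)$ by (a) and linear algebra. As $L/k$ is unramified outside $S$, Galois descent gives $\mathcal R_0\otimes_{\cO_k}\cO_L=M_d(\cO_L)$ away from $S$. So only $l$ and the $p_i$ divide the discriminant of $\mathcal R_0$. By (b) we obtain a maximal order $\mathcal R$. It has the form ${\rm End}_{\cO_k}(\mathcal M)$ for some lattice $\mathcal M\subset W_0$, which we need not know.

{\it Step 2: an element of rank one.} For a vector or matrix, let $\|\cdot\|^2$ be the sum of $|\iota(x)|^2$, where $x$ runs over the entries and $\iota:\Qb\to\mathbb C$ over one embedding for each infinite place of $k$. These are Euclidean norms on $W_0\otimes_\Q\mathbb R$ and $A\otimes_\Q\mathbb R$. The second is the Hilbert--Schmidt norm attached to the first, place by place. For $k=\Q$ this holds because $W_0\otimes\mathbb R$ is the fixed space of an antiunitary involution of $\mathbb C^d$.

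We claim that for every nonzero $B\in\mathcal R$ there is $B'\in\mathcal R$ of rank one with $\|B'\|\ll\|B\|$. Give $\mathcal M_1=B\mathcal M$ the induced metric and $\mathcal M_2=\mathcal M/\ker B$ the quotient metric, and let $N$ be their rank over $\Z$. The isomorphism $\mathcal M_2\to\mathcal M_1$ has operator norm at most $\|B\|$. So the covolumes satisfy
\[
{\rm vol}(\mathcal M_1)\le\|B\|^N{\rm vol}(\mathcal M_2).
\]
The trace embeds ${\rm Hom}_{\cO_k}(\mathcal M_2,\cO_k)$ with bounded index in the $\Z$-dual of $\mathcal M_2$, so its covolume is $\ll{\rm vol}(\mathcal M_2)^{-1}$. Minkowski's theorem gives nonzero $a\in\mathcal M_1$ and $b\in{\rm Hom}_{\cO_k}(\mathcal M_2,\cO_k)$ with $\|a\|\,\|b\|\ll\|B\|$. The map $B':x\mapsto b(x)a$ proves the claim.

Apply the claim to a shortest nonzero element of $\mathcal R$. It follows that some element of rank one has bounded coordinates in any LLL-reduced basis of $\mathcal R$. Such a basis is computable in polynomial time. Indeed, the Gram matrix has algebraic entries of bounded degree and polynomial size, so polynomial precision gives a rational form within a factor $2$ of our norm. A bounded search now finds $B'$.

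{\it Step 3: normalization.} A nonzero column $w$ of $B'$ spans a $G_k$-stable line. After multiplying it by a suitable basis element of $A$, we have $w_{e_1}\ne0$. Apply the normalization of 4.1, with $\Sigma$ consisting of the primes over $S$ and a fixed finite set. Since $k$ is fixed, each principal ideal of $k$ has a generator whose length is within a constant factor of the shortest length in the ideal. So the generators of ideals that we need, and generators of the $\Sigma$-units, are found by lattice reduction. The number of classes $\delta$ is bounded. Each is tested by Lemma 4.1.2 in a field of bounded degree which is ramified only at primes lying under $\Sigma$, so (a) applies.

If $\rho$ is not known to exist, run the same steps with the same time bound, and check directly whether the output is a homomorphism with the prescribed values on inertia. The symbol is obtained from a Frobenius element over $p_n$.
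\end{proof}

We close with two remarks.

\head{Remark 4.2.2.} (1) Theorem 4.1.3 also covers Milnor invariants with repeated indices. Let $I=(i_1\cdots i_n)$ be a multi-index for which Morishita's invariant $\overline\mu_m(I)$ is defined, in a nonzero quotient $\Z/m'\Z$ of $R$. By [Mo2, Theorem 1.2.7] there is a homomorphism $G_S(l)\to N_n(\Z/m'\Z)$ with
\[
\tau_i\mapsto I_n+\sum_{a<n,\ i_a=i}E_{a,a+1},\qquad\sigma_{i_n}\mapsto g_0^{\overline\mu_m(I)}.
\]
Theorem 4.1.3, applied with modulus $m'$, constructs its field and expresses $\overline\mu_m(I)$ by the action of $\sigma_{i_n}$ on $\sqrt[m']\theta$.

(2) Theorem 4.2.1 concerns fixed $n$. We have not proved a running time which is also polynomial in $m^{n-2}$, the size of the matrices in $A$.

\sect{References}
{\small
\begin{itemize}\setlength{\itemsep}{0pt}
\item[{[A1]}] F. Amano, On R\'edei's dihedral extension and triple reciprocity law, Proc. Japan Acad. Ser. A 90 (2014), 1--5.
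\item[{[A2]}] F. Amano, On a certain nilpotent extension over $\Q$ of degree 64 and the 4-th multiple residue symbol, Tohoku Math. J. 66 (2014), 501--522; arXiv:1311.1289.
\item[{[AMM]}] F. Amano, Y. Mizusawa and M. Morishita, On mod 3 triple Milnor invariants and triple cubic residue symbols in the Eisenstein number field, Res. Number Theory 4 (2018); arXiv:1412.6894.
\item[{[BL]}] J. A. Buchmann and H. W. Lenstra, Jr., Approximating rings of integers in number fields, J. Th\'eor. Nombres Bordeaux 6 (1994), 221--260.
\item[{[CFOSS]}] J. E. Cremona, T. A. Fisher, C. O'Neil, D. Simon and M. Stoll, Explicit $n$-descent on elliptic curves I, J. Reine Angew. Math. 615 (2008), 121--155.
\item[{[E]}] I. Efrat, Linking invariants for valuations and orderings on fields, arXiv:2403.07482.
\item[{[GMT]}] P. Guillot, J. Min\'a\v c and A. Topaz, Four-fold Massey products in Galois cohomology, with an appendix by O. Wittenberg, Compos. Math. 154 (2018), 1921--1959.
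\item[{[H]}] L. Holzer, Minimal solutions of Diophantine equations, Canad. J. Math. 2 (1950), 238--244.
\item[{[IR]}] G. Ivanyos and L. R\'onyai, Finding maximal orders in semisimple algebras over $\Q$, Comput. Complexity 3 (1993), 245--261.
\item[{[IRS]}] G. Ivanyos, L. R\'onyai and J. Schicho, Splitting full matrix algebras over algebraic number fields, J. Algebra 354 (2012), 211--223.
\item[{[K]}] H. Koch, Galois theory of $p$-extensions, Springer, 2002.
\item[{[L]}] H. W. Lenstra, Jr., Algorithms in algebraic number theory, Bull. Amer. Math. Soc. 26 (1992), 211--244.
\item[{[MT1]}] J. Min\'a\v c and N. D. T\^an, Construction of unipotent Galois extensions and Massey products, Adv. Math. 304 (2017); arXiv:1501.01346.
\item[{[MT2]}] J. Min\'a\v c and N. D. T\^an, Counting Galois $\mathbb U_4(\F_p)$-extensions using Massey products, J. Number Theory 176 (2017); arXiv:1408.2586.
\item[{[Mo1]}] M. Morishita, On certain analogies between knots and primes, J. Reine Angew. Math. 550 (2002), 141--167.
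\item[{[Mo2]}] M. Morishita, Milnor invariants and Massey products for prime numbers, Compos. Math. 140 (2004), 69--83.
\item[{[NSW]}] J. Neukirch, A. Schmidt and K. Wingberg, Cohomology of number fields, 2nd ed., Springer, 2008.
\item[{[R]}] L. R\'edei, Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"orper I, J. Reine Angew. Math. 180 (1939), 1--43.
\item[{[S]}] J.-P. Serre, Topics in Galois theory, Jones and Bartlett, 1992.
\item[{[W]}] E. Witt, Konstruktion von galoisschen K\"orpern der Charakteristik $p$ zu vorgegebener Gruppe der Ordnung $p^f$, J. Reine Angew. Math. 174 (1936), 237--245.
\end{itemize}}

\end{document}
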